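\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cac}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cx}{\mathcal X}
\newcommand{\hol}{\mathscr C}
\newcommand{\dens}{\mathsf p}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
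\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Densities for reaction terms of arbitrary growth]
{Regularity and positivity of the density for the stochastic heat equation with a reaction term of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the multiplicative stochastic heat equation on $\R^d$ for every continuous half-Lipschitz drift, with no growth condition. Away from the zeros of the Lipschitz noise coefficient, the solution has a density which is H\"older continuous of every order below one. We give its higher regularity in terms of the local regularity of the coefficients, up to $C^\infty$, and show that it is strictly positive when the noise coefficient does not vanish. The proof rests on local expansions in Wiener chaos and does not differentiate the equation.
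\end{abstract}

\maketitle

\section{Introduction}

This article is about the law of the solution to
\begin{equation}\label{eq:spde}
\partial_t u(t,x)=\tfrac12\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\,\dot W(t,x),
\qquad t>0,\ x\in\R^d,
\end{equation}
started from a bounded continuous function $u_0$. The Gaussian noise $\dot W$ is white in time, homogeneous in space, and obeys the strong Dalang condition (Assumption~\ref{as:noise}). The function $\sigma$ is Lipschitz. All we require of $f$ is that it be continuous and \emph{half-Lipschitz}: for some $\kappa\in\R$,
\begin{equation}\label{eq:half}
f(b)-f(a)\le\kappa(b-a)\qquad\text{whenever }a<b.
\end{equation}
Examples are $a-a^3$, $-\sinh(\sinh a)$, and every continuous nonincreasing function.

Salins and Tindel \cite{ST} proved that $u(t,x)$ has a density under further hypotheses: $f$ is $C^1$ with $|f'(a)|\le C\exp(C|a|^C)$, and $\sigma$ is differentiable and bounded below by a positive constant. Their theorem does not address boundedness, continuity or positivity of the density. They also left open whether the growth condition can be dropped, both for the existence and uniqueness of a mild solution and for the existence of a density. We drop all of these further hypotheses and prove the following.

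\begin{enumerate}[wide,labelindent=0pt,label=(\roman*),itemsep=.04in]
\item Equation \eqref{eq:spde} has a unique mild solution (Theorem~\ref{thm:wp}).

\item On $\{\sigma\ne0\}$, the law of $u(t,x)$ has a density which is locally H\"older continuous of every order less than $1$. It is $C^\infty$ on each open subset of $\{\sigma\neq0\}$ where $f$ and $\sigma$ are $C^\infty$, with no bound imposed on their derivatives (Theorem~\ref{thm:reg}).

\item More precisely, where $\sigma\neq 0$ has H\"older regularity $\alpha$ and $f$ has H\"older regularity $\nu$, the density has every H\"older regularity below
\[
\min\{\alpha,\ \nu-1+2/\beta\}.
\]
Here $\beta\in(0,1]$ measures the roughness of the noise. The value $\beta=1$ is always allowed, and $\beta=1/2$ for space-time white noise. The same holds for $(u(t,x_1),\dots,u(t,x_n))$ under a nondegeneracy condition on the noise (Theorem~\ref{thm:reg}).

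\item On each connected component of $\{\sigma\ne0\}$, the density of $u(t,x)$ is either identically zero or everywhere positive. In particular, it is positive on $\R$ if $\sigma$ has no zero (Theorem~\ref{thm:pos}).
\end{enumerate}

\noindent
The restriction to $\{\sigma\ne0\}$ is necessary, and for $\beta=1$ neither term of the minimum in (iii) can be increased (Section~\ref{sec:sharp}). We do not treat the endpoint exponent, and we do not prove optimality for $\beta<1$.

The following works on well-posedness are the closest to (i).

\begin{enumerate}[wide,labelindent=0pt,label=(\alph*),itemsep=.04in]
\item On the whole space, Iwata \cite{Iw} and Brze\'zniak and Peszat \cite{BrP} treat half-Lipschitz drifts of polynomial growth. Salins \cite{Sa} reaches the growth $\exp(C|a|^C)$. Ashkarian and Tindel \cite{AT} recently extended his framework to more general initial data and constructed invariant measures, for drifts of polynomial growth.

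\item Monotone drifts of arbitrary growth are covered by the variational theory of Marinelli and Scarpa \cite{MS}, on bounded domains and for Hilbert--Schmidt noise coefficients.
\end{enumerate}

Earlier results on densities fall into three groups.

\begin{enumerate}[wide,labelindent=0pt,label=(\alph*),itemsep=.04in]
\item For dissipative drifts, besides \cite{ST}, there are the papers \cite{MNQ,MQ}, which assume a bounded domain and polynomial growth.

\item For smooth coefficients with bounded derivatives, smoothness or positivity of the density is proved in \cite{BP,NQ,MN,EN,CHN,CH}. Chen and Huang \cite{CH} work on $\R^d$ under the strong Dalang condition, without drift. They obtain positivity at interior points of the support where $\sigma\neq0$, under additional conditions on the covariance. They also treat zeros of $\sigma$, measure-valued initial data and positivity of joint densities, which we do not.

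\item For rough coefficients, Fournier and Printems \cite{FP} freeze the equation on a short final time interval. Their idea was developed in \cite{DR,BC,SS,Ro}. For the heat equation it gives absolute continuity, or some regularity in the $L^1$-based Besov scale. For ordinary stochastic differential equations, local regularity results in the spirit of (ii) appear in \cite{DM,HKY}.
\end{enumerate}

\noindent
To our knowledge, (iii) is new even for globally Lipschitz $f$, and the smoothness in (ii) is new for $f(a)=a-a^3$ with multiplicative noise on $\R^d$.

Let us describe the method and the plan. Section~\ref{sec:setting} contains the assumptions and the Gaussian estimates. In Section~\ref{sec:wp} we use the weighted spaces and the deterministic map $\cm$ of \cite{Sa}, but we define $\cm$ through a distributional equation, which makes sense whatever the growth of $f$. To return to the mild equation we must integrate $f(u)$ against the heat kernel, although pointwise bounds on $u$ say nothing useful about $f(u)$. We show that the integral of $|f(u)|$ over a unit cylinder is at most a \emph{polynomial} in local norms of $u$ and of the stochastic convolution. For this we combine the sign test of Brezis and Strauss \cite{BS} with a mollification at a random scale.

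In Section~\ref{sec:reg} we fix a level $a$ and replace $f$ and $\sigma$, on a short final time interval, by their Taylor polynomials at $a$. Romito \cite{Ro} considered Picard iterates and stochastic Taylor expansions as a route to higher regularity, and pointed out the difficulty of controlling the law of such iterates. Ours lie in a finite sum of Wiener chaoses, where integration by parts is elementary. Moreover, the approximation error only matters when $u(t,x)$ is close to $a$. This leads to a self-improving inequality for small ball probabilities, and hence to H\"older estimates rather than $L^1$ estimates. Section~\ref{sec:pos} derives positivity from H\"older continuity by means of Cameron--Martin shifts.

\section{Setting and preliminary estimates}\label{sec:setting}

In this section we fix the framework, state the existence result, and collect the tools from stochastic analysis. We write $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $L=\partial_t-\frac12\Delta$. Balls $B(x,R)$ are closed, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, with $p\ge2$. The horizon $T>0$ is arbitrary. Constants $c,C>0$ may depend on $T$, on the data and on fixed exponents, but not on the center $x$ of a ball or of a weight.

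\subsection{Weighted spaces, assumptions and existence result}

We use a version of the spaces of \cite{Sa}.

\begin{definition}
Let $\rho_x(y)=(1+|y-x|^2)^{1/2}$. For a continuous function or random field $z$ on $[0,T]\times\R^d$, set
\[
|z|_{t,x}=\sup_{s\le t,\ y\in\R^d}\frac{|z(s,y)|}{\rho_x(y)},
\qquad
[z]_{t,p}=\sup_{x\in\R^d}\big\||z|_{t,x}\big\|_p .
\]
Then $\cac$ is the space of continuous functions with $|z|_{T,0}<\infty$, and $\cx$ is the space of continuous adapted fields with $[z]_{T,p}<\infty$ for all $p$.
\end{definition}

Peetre's inequality and a covering of $\R^d$ by unit balls give
\begin{equation}\label{eq:weights}
|z|_{t,y}\le\sqrt2\,\rho_x(y)|z|_{t,x},
\qquad
[z]_{t,p}\le C\sup_x\Big\|\sup_{[0,t]\times B(x,1)}|z|\Big\|_p\quad(p>d).
\end{equation}
Thus $\cx$ consists of the continuous adapted fields whose suprema over unit cylinders have uniformly bounded moments of each order. In particular, it contains the solution studied in \cite{ST}. The next two assumptions are in force throughout.

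\begin{assumption}\label{as:noise}
The spatial covariance $\Lambda$ is a nonzero, nonnegative and nonnegative definite tempered measure. Its spectral measure $\mu$ satisfies
\[
\int_{\R^d}(1+|\xi|^2)^{\eta-1}\mu(d\xi)<\infty\qquad\text{for some }\eta\in(0,1).
\]
The noise $W$ is an isonormal process on $\ch_T=L^2([0,T];\ch)$, where $\ch$ is the Hilbert space generated by the Schwartz functions with
$\langle\phi,\psi\rangle_\ch=\int\phi\,(\Lambda*\psi)\,dy=\int\hat\phi\,\overline{\hat\psi}\,d\mu$.
The filtration $(\cf_t)$ is the completed filtration of $W$.
\end{assumption}

\begin{assumption}\label{as:coef}
The function $\sigma$ is globally Lipschitz, $f$ is continuous and satisfies \eqref{eq:half}, and $u_0$ is deterministic, bounded and continuous. Without loss of generality, $\kappa\ge1$.
\end{assumption}

Put $U_0(t,x)=G_t*u_0(x)$, and define the Walsh--Dalang integral \cite{Da} and the Lebesgue integral
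\begin{align*}
\ci^g(t,x)&=\int_0^t\!\int_{\R^d}G_{t-s}(x-y)g(s,y)\,W(ds\,dy),\\
\cj^g(t,x)&=\int_0^t\!\int_{\R^d}G_{t-s}(x-y)g(s,y)\,dy\,ds.
\end{align*}
A \emph{mild solution} is a field $u\in\cx$ such that for each $(t,x)$, almost surely, $\cj^{|f(u)|}(t,x)<\infty$ and
\begin{equation}\label{eq:mild}
u(t,x)=U_0(t,x)+\cj^{f(u)}(t,x)+\ci^{\sigma(u)}(t,x).
\end{equation}

\begin{theorem}\label{thm:wp}
Under Assumptions \ref{as:noise} and \ref{as:coef}, equation \eqref{eq:spde} has a unique mild solution $u$. Moreover, for all $p$,
\begin{equation}\label{eq:S}
\sup_{x}\|S_x\|_p<\infty,\qquad\text{where}\quad
S_x=\int_0^T\!\int_{\R^d}e^{-|y-x|}\,|f(u(s,y))|\,dy\,ds .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:wp}.

\subsection{Moment bounds for stochastic convolutions}

The size of the noise on short time intervals is described by
\[
q(s)=|G_s|_\ch^2=\int e^{-s|\xi|^2}\mu(d\xi),\qquad Q(\delta)=\int_0^\delta q(s)\,ds .
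\]
Since $q$ is positive and nonincreasing, Assumption~\ref{as:noise} gives, for bounded $\delta$ and all $\lambda\ge1$,
\begin{equation}\label{eq:Q}
c\delta\le Q(\delta)\le C\delta^\eta,\qquad \delta q(\delta)\le Q(\delta),\qquad Q(\lambda\delta)\le\lambda Q(\delta).
\end{equation}
Let $g$ be predictable and let $\phi,\bar\phi$ be deterministic with $|\phi|\le\bar\phi$. Because $\Lambda\ge0$, the inequalities of Burkholder and Minkowski yield
\begin{equation}\label{eq:bdg}
\Big\|\int_0^T\!\!\int\phi\,g\,W(ds\,dy)\Big\|_p^2
\le C_p\int_0^T|\bar\phi(s,\cdot)|_\ch^2\,\sup_y\|g(s,y)\|_p^2\,ds .
\end{equation}

We call $\bh=(\tau,h)$ an \emph{$\ell$-shift} if $0\le\tau\le\ell$ and $|h|^2\le\ell$. We write
\[
\nabla_\bh z(s,y)=z(s+\tau,y+h)-z(s,y),\qquad
\osc_\ell z(s,y)=\sup_\bh|\nabla_\bh z(s,y)|,
\]
where the supremum is over $\ell$-shifts with $s+\tau\le T$. The bounds $|\nabla G_s|\le Cs^{-1/2}G_{2s}$ and $|\partial_sG_s|\le Cs^{-1}G_{2s}$ show that every $\ell$-shift satisfies
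\begin{equation}\label{eq:kernel}
|G_{s+\tau}(y+h)-G_s(y)|\le C(\ell/s)^{1/2}G_{8s}(y),\qquad s\ge\ell .
\end{equation}
The next lemma is a variant of the estimates in \cite{SaS,Sa}.

\begin{lemma}\label{lem:conv}
If $g\in\cx$, then $\ci^g$ has a version in $\cx$. For $p>8(d+1)/\eta$ and $t\le T$,
\begin{equation}\label{eq:conv1}
\sup_x\E\|\ci^g\|^p_{C^{\eta/8}([0,t]\times B(x,3))}+[\ci^g]_{t,p}^p\le C\int_0^t[g]_{s,p}^p\,ds .
\end{equation}
For all $p$ and $\theta>0$ there is a constant $C$, depending also on $g$, such that
\begin{equation}\label{eq:conv2}
[\osc_\ell\ci^g]_{T,p}\le C\ell^{-\theta}Q(\ell)^{1/2},\qquad0<\ell\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(t_1,x_1)$ and $(t_2,x_2)$ in $[0,t]\times\R^d$ differ by an $\ell$-shift, with $t_1\le t_2$. We apply \eqref{eq:bdg}, using \eqref{eq:kernel} when $t_1-s\ge\ell$ and bounding the two kernels separately otherwise. With $q_\ell(r)=\min\{1,\ell/r\}\,q(r)$, we find
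\begin{equation}\label{eq:incr}
\|\ci^g(t_2,x_2)-\ci^g(t_1,x_1)\|_p^2\le C\sum_{i=1}^2\int_0^{t_i}q_\ell(t_i-s)[g]_{s,p}^2\,ds .
\end{equation}
By \eqref{eq:Q}, $q_\ell(r)\le C\ell^{\eta/2}r^{\eta/2-1}$. As $p>4/\eta$, H\"older's inequality bounds the right side of \eqref{eq:incr} by $C\ell^{\eta/2}(\int_0^t[g]_{s,p}^pds)^{2/p}$. Kolmogorov's criterion, applied to the field $\ci^g(\cdot\wedge t,\cdot)$, which vanishes at time $0$, controls the first term in \eqref{eq:conv1}. The second is then controlled by \eqref{eq:weights}.

For \eqref{eq:conv2}, note that $\int_0^Tq_\ell\le Q(\ell)(1+\log_+(T/\ell))$ by \eqref{eq:Q}. Take a grid of mesh $\ell^{8/\eta}$ in $[0,T]\times B(x,3)$. Moving both ends of an increment to the grid costs at most $C\ell$ times the H\"older norm in \eqref{eq:conv1}, and the new ends differ by a $C\ell$-shift. There are at most $C\ell^{-16(d+1)/\eta}$ such pairs. Hence \eqref{eq:incr} gives
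\[
\Big\|\sup_{[0,T]\times B(x,1)}\osc_\ell\ci^g\Big\|_p
\le C\ell+C\ell^{-16(d+1)/(\eta p)}\big(Q(\ell)\log(e/\ell)\big)^{1/2}.
\]
It suffices to take $p$ large and to use \eqref{eq:weights}.
\end{proof}

\subsection{Malliavin calculus in a finite chaos}

Let $\cp_M$ be the sum of the Wiener chaoses of order at most $M$, and let $D_h$ be the Malliavin derivative in the direction $h\in\ch_T$. We use the following facts from \cite[Chapter 1]{Nu}. All $L^p$ norms are equivalent on $\cp_M$, with constants depending only on $M$ and $p$, and $\cp_M\cp_{M'}\subset\cp_{M+M'}$. The operator $D_h$ maps $\cp_M$ into itself, with $L^2$ norm at most $\sqrt M|h|_{\ch_T}$. The stochastic integral of an adapted $\cp_M$-valued field lies in $\cp_{M+1}$. Finally,
\begin{equation}\label{eq:ibp}
\E[H\,D_hX]=\E\big[X\,(HW(h)-D_hH)\big],\qquad X\in\mathbb D^{1,2},\ H\in\cp_M .
\end{equation}
The next lemma takes the place of the usual negative moments of a Malliavin matrix.

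\begin{lemma}\label{lem:ibp}
Let $g_1,\dots,g_n\in\ch_T$ have Gram matrix at least $c_0I$, with $c_0>0$. Let $y\in\R^n$, $\tau>0$, and $R_1,\dots,R_n\in\cp_M$ with $\|R_j\|_2\le\tau$. Set $X_j=y_j+W(g_j)+R_j$. Then, for $\psi\in C_c^\infty(\R^n)$, $m\ge0$ and $i\le n$,
\[
\big|\E(\partial_i^m\psi)(X/\tau)\big|\le C\tau^m,\qquad C=C(\psi,m,n,M,c_0).
\]
\end{lemma}

\begin{proof}
Choose $h$ in the span of the $g_j$ with $\langle h,g_j\rangle_{\ch_T}=\one_{\{i=j\}}$. Then $|h|_{\ch_T}\le c_0^{-1/2}$. For $\chi\in C_c^\infty(\R^n)$ and $H\in\cp_{M'}$, the chain rule and \eqref{eq:ibp} give
\[
\E[(\partial_i\chi)(X/\tau)H]
=\E\big[\chi(X/\tau)\,\tau(HW(h)-D_hH)\big]-\sum_{j=1}^n\E\big[(\partial_j\chi)(X/\tau)\,HD_hR_j\big].
\]
The variables $\tau(HW(h)-D_hH)$ and $HD_hR_j$ lie in $\cp_{M+M'+1}$ and have $L^2$ norm at most $C\tau\|H\|_2$. Take $\chi=\partial_i^{m-1}\psi$, so that $\partial_j\chi=\partial_i^{m-1}(\partial_j\psi)$. Induction on $m$, for all $\psi$ and $M'$ simultaneously, gives $|\E[(\partial_i^m\psi)(X/\tau)H]|\le C\tau^m\|H\|_2$. Now let $H=1$.
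\end{proof}

\section{The mild solution without growth restrictions}\label{sec:wp}

This section proves Theorem~\ref{thm:wp} and a modulus of continuity for $u$. The operator $L$ acts in the sense of distributions. We use two classical facts, both obtained by mollification. The first is Kato's inequality: if $w$ and $Lw$ are continuous, then $Lw_+\le\one_{\{w>0\}}Lw$, and hence $L|w|\le\sgn(w)Lw$. The second is the maximum principle for continuous $w$ with $Lw\le0$. It holds on bounded cylinders, and for $w\in\cac$ it gives $w(t,\cdot)\le G_{t-s}*w(s,\cdot)$.

\subsection{The map $\cm$}

The following comparison lemma adds a smoothing term to the Lipschitz estimate of \cite{Sa}. That term will be needed in Proposition~\ref{prop:mod}.

\begin{lemma}\label{lem:comp}
Let $w,\zeta\in\cac$. Suppose that $Lw$ is continuous and that $\sgn(w)Lw\le2\kappa|w|$ on $\{|w|>|\zeta|\}$. Then, for $0\le s<t\le T$,
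\[
|w(t,x)|\le e^{(2\kappa+d)T}\big(G_{t-s}*|w(s,\cdot)|(x)+|\zeta|_{t,x}\big).
\]
The hypothesis holds if $Lw=f(m_1)-f(m_2)$, where $m_1,m_2$ are continuous and $m_1-m_2=w+\zeta$.
\end{lemma}

\begin{proof}
Set $b(r,y)=|\zeta|_{t,x}e^{(2\kappa+d)r}\rho_x(y)$. On $[0,t]\times\R^d$ we have $b\ge|\zeta|$, and $Lb\ge2\kappa b$ since $\Delta\rho_x\le d\rho_x$. Kato's inequality gives $L(w-b)_+\le2\kappa(w-b)_+$. The maximum principle for $e^{-2\kappa r}(w-b)_+$ bounds $w(t,x)$ from above as claimed, and $-w$ is treated in the same way. For the last assertion, on $\{|w|>|\zeta|\}$ the difference $m_1-m_2$ has the sign of $w$ and modulus at most $2|w|$, so \eqref{eq:half} applies.
\end{proof}

\begin{proposition}\label{prop:M}
For each $z\in\cac$ there is a unique $m=\cm(z)\in\cac$ such that
\begin{equation}\label{eq:M}
L(m-z)=f(m)\ \text{ on }(0,T)\times\R^d,\qquad m(0,\cdot)=z(0,\cdot).
\end{equation}
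The map $\cm$ sends $\cx$ into $\cx$, and
\begin{equation}\label{eq:Mlip}
|\cm(z)|_{t,x}\le C(1+|z|_{t,x}),\qquad|\cm(z_1)-\cm(z_2)|_{t,x}\le C|z_1-z_2|_{t,x}.
\end{equation}
\end{proposition}

\begin{proof}
Given solutions $m_1,m_2$ for $z_1,z_2$, apply Lemma~\ref{lem:comp} with $s=0$, $\zeta=z_1-z_2$ and $w=m_1-m_2-\zeta$. With \eqref{eq:weights}, this proves uniqueness and the second bound in \eqref{eq:Mlip}.

By mollifying $a\mapsto f((-j)\vee a\wedge j)$ we obtain bounded Lipschitz functions $f_j$ which satisfy \eqref{eq:half} and converge to $f$ locally uniformly. Picard iteration gives a bounded continuous solution of $v_j=\cj^{f_j(v_j+z)}$. Since $\kappa\ge1$, Lemma~\ref{lem:comp} applies to $w=v_j$ and $\zeta=|z|+\sup_j|f_j(0)|$. Thus $|v_j|_{t,x}\le C(1+|z|_{t,x})$ for all $j$.

Extend $v_j$ by zero to negative times. Both $v_j$ and $Lv_j$ are locally bounded, uniformly in $j$, so the interior estimates for $L$ make $(v_j)$ equicontinuous on compact subsets of $[0,T]\times\R^d$. For each limit point $v$, the function $m=v+z$ solves \eqref{eq:M} and obeys the first bound in \eqref{eq:Mlip}. By uniqueness the whole sequence converges. If $z$ is an adapted field, then so is each $v_j$, and therefore so is $m$.
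\end{proof}

\subsection{The fixed point equation}

With Section~\ref{sec:pos} in view, we include an extra drift $k\sigma(u)$. Here $k$ is a deterministic step function of time with values in $C_b(\R^d)$, and $|k(s)|_\infty=\sup_y|k(s,y)|$.

\begin{proposition}\label{prop:fix}
There is a unique $u^k\in\cx$ such that
\begin{equation}\label{eq:fix}
u^k=\cm\big(U_0+\ci^{\sigma(u^k)}+\cj^{k\sigma(u^k)}\big),
\end{equation}
and it is the limit of the Picard iterates started from $U_0$. If $\int_0^T|k(s)|_\infty ds$ and $\int_0^T|k'(s)|_\infty ds$ are at most $R$, then
\begin{equation}\label{eq:stab}
[u^k]_{T,p}\le C_{p,R},\qquad[u^k-u^{k'}]_{t,p}\le C_{p,R}\int_0^t|k(s)-k'(s)|_\infty\,ds .
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider large $p$. Since $G_r*\rho_x\le C\rho_x$ for $r\le T$,
\begin{equation}\label{eq:J}
[\cj^{kg}]_{t,p}\le C\int_0^t|k(s)|_\infty[g]_{s,p}\,ds .
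\end{equation}
Write \eqref{eq:fix} as $u^k=\Gamma_k(u^k)$. By \eqref{eq:conv1}, \eqref{eq:Mlip}, \eqref{eq:J} and H\"older's inequality, $\Gamma_k$ maps $\cx$ into itself and
\[
[\Gamma_k(v)-\Gamma_k(v')]_{t,p}^p\le C_{p,R}\int_0^t(1+|k(s)|_\infty)[v-v']_{s,p}^p\,ds .
\]
This gives convergence of the iterates and uniqueness. Next, bound $\Gamma_k(u^{k'})-\Gamma_{k'}(u^{k'})$ by \eqref{eq:Mlip} and \eqref{eq:J}. Gronwall's lemma yields
\[
[u^k-u^{k'}]_{t,p}\le C_{p,R}\big(1+[u^{k'}]_{T,p}\big)\int_0^t|k(s)-k'(s)|_\infty\,ds .
\]
The case $k'=0$ gives the first bound in \eqref{eq:stab}, and the second follows.
\end{proof}

From now on $u$ denotes the solution of \eqref{eq:fix} for $k=0$, and $Z=\ci^{\sigma(u)}$. Note that $L(u-Z)=f(u)$.

\subsection{Integrability of the reaction term}

The next estimate replaces the growth condition on $f$.

\begin{proposition}\label{prop:L1}
The field $u$ satisfies \eqref{eq:S}.
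\end{proposition}

\begin{proof}
Fix $x$ and argue pathwise. Let $H$ be the norm of $Z$ in $C^{\eta/8}([0,T]\times B(x,3))$. Extend $Z$ to be constant in time before $0$ and after $T$, and let $\tilde Z$ be its space-time mollification at scale $(1+H)^{-8/\eta}$. On $\mathcal D=[0,T]\times B(x,2)$,
\[
|Z-\tilde Z|\le1,\qquad|L\tilde Z|\le C(1+H)^{1+16/\eta}.
\]
The function $w=u-Z+\tilde Z$ satisfies $Lw=f(u)+L\tilde Z$ and $|w-u|\le1$ on $\mathcal D$. We claim that
\begin{equation}\label{eq:sign}
\sgn(w)f(u)+|f(u)|\le C(1+|u|)\qquad\text{on }\mathcal D .
\end{equation}
Where $|u|\le1$, this holds because $f$ is continuous. Where $u>1$, we have $w>0$, and the left side equals $2f(u)_+\le2|f(0)|+2\kappa u$. The case $u<-1$ is symmetric.

Kato's inequality and \eqref{eq:sign} give
\[
L|w|+|f(u)|\le C(1+|u|)+|L\tilde Z|
\]
in the interior of $\mathcal D$. Integrate over $(0,T)\times\R^d$ against $\chi(y-x)$, where $\chi\ge\one_{B(0,1)}$ is a fixed smooth function supported in $B(0,3/2)$. All terms coming from $L|w|$ are bounded by $C\sup_{\mathcal D}|w|$. Therefore
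\[
\int_0^T\!\int_{B(x,1)}|f(u)|\,dy\,ds\le C\Big(\sup_{\mathcal D}|u|+(1+H)^{1+16/\eta}\Big).
\]
By \eqref{eq:conv1}, every moment of the right side is bounded uniformly in $x$. Summing over a covering by unit balls, with exponential weights, proves \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Almost surely, $f(u)$ is locally bounded and $S_0<\infty$. Since $G_r(y)\le Ce^{-|y|}$ for $|y|\ge1$ and $r\le T$, the function $\cj^{|f(u)|}$ is then finite everywhere. Let $v=u-U_0-Z$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin. We have $v(0,\cdot)=0$ and
\[
L(\chi_Rv)=\chi_Rf(u)-\operatorname{div}(v\nabla\chi_R)+\tfrac12v\Delta\chi_R .
\]
Apply Duhamel's formula to the compactly supported function $\chi_Rv$, and let $R\to\infty$. The contributions of the last two terms vanish, because $v$ has linear growth while $G$ and $\nabla G$ have Gaussian tails. Dominated convergence gives $v=\cj^{f(u)}$ everywhere. Hence $u$ is a mild solution.

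Conversely, let $u'$ be a mild solution. For $T'<T$ and $R>0$ we have $G_{t-s}(x-y)\le C_{T',R}\,G_{T-s}(y)$ whenever $s<t\le T'$, $|x|\le R$ and $|y|\ge R+1$. As $\cj^{|f(u')|}(T,0)<\infty$, the function $\cj^{|f(u')|}$ is almost surely locally bounded on $[0,T)\times\R^d$. By Fubini's theorem, almost surely, $L\cj^{f(u')}=f(u')$ and $u'$ satisfies \eqref{eq:mild} almost everywhere. So $u'$ solves \eqref{eq:fix} with $k=0$, and $u'=u$.
\end{proof}

\subsection{Modulus of continuity}

By uniqueness, $u$ does not depend on the horizon. For the rest of the paper we fix $t>0$ and take $T=t+1$. We now show that $u$ obeys the same bound on its oscillations as $Z$, although $f(u)$ is controlled only in $L^1$. Set
\[
\omega_x(\ell)=\sup\{\osc_\ell u(s,y):\ t/2\le s\le t,\ |y-x|\le1\}.
\]

\begin{proposition}\label{prop:mod}
For all $p$ and $\theta>0$, we have $\sup_x\|\omega_x(\ell)\|_p\le C\ell^{-\theta}Q(\ell)^{1/2}$ for $0<\ell\le1$.
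\end{proposition}

\begin{proof}
Let $\bh=(\tau,h)$ be an $\ell$-shift and let $w=\nabla_\bh(u-Z)$ on $[0,t]\times\R^d$. Put $G^\bh_r=G_{r+\tau}(\cdot+h)-G_r$. By \eqref{eq:mild},
\[
w(s,\cdot)=G_s^\bh*u_0+\int_0^sG^\bh_{s-r}*f(u(r,\cdot))\,dr+\int_s^{s+\tau}G_{s+\tau-r}(\cdot+h)*f(u(r,\cdot))\,dr .
\]
We have $\int|G_r^\bh(y)|e^{|y|}dy\le C(\ell/r)^{1/2}$ for $r\le T$. This follows from \eqref{eq:kernel} if $r\ge\ell$, and is immediate otherwise. Fubini's theorem now gives
\begin{equation}\label{eq:L1mod}
\int_0^t\!\int e^{-|y-x|}|w(s,y)|\,dy\,ds\le C\ell^{1/2}(1+S_x).
\end{equation}
Lemma~\ref{lem:comp} applies to $w$ and $\zeta=\nabla_\bh Z$, with $m_1=u(\cdot+\bh)$ and $m_2=u$. For $s\in[t/2,t]$, $|y-x|\le1$ and $r\le t/4$, we have $G_{s-r}(y-y')\le Ce^{-|y'-x|}$, and so
\[
|w(s,y)|\le C\int e^{-|y'-x|}|w(r,y')|\,dy'+C|\osc_\ell Z|_{T,x}.
\]
Average over $r\in[0,t/4]$, use \eqref{eq:L1mod}, and take the supremum over $\bh$. This yields
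\[
\omega_x(\ell)\le C\ell^{1/2}(1+S_x)+C|\osc_\ell Z|_{T,x}.
\]
We conclude by \eqref{eq:S}, \eqref{eq:conv2} and the bound $\ell\le CQ(\ell)$.
\end{proof}

\section{Regularity of the density}\label{sec:reg}

We come to the main theorem. For $\gamma=j+\gamma'$, with $j\ge0$ an integer and $0<\gamma'\le1$, let $\hol^\gamma(O)$ be the space of $C^j$ functions on the open set $O$ whose derivatives of order $j$ are locally $\gamma'$-H\"older. Thus $\hol^1$ means locally Lipschitz. We let $\hol^0(O)$ be the space of continuous functions.

Fix $\beta\in(0,1]$ such that
\begin{equation}\label{eq:beta}
Q(\delta)\ge c\delta^\beta,\qquad0<\delta\le1 .
\end{equation}
By \eqref{eq:Q}, one can always take $\beta=1$. One can take $\beta=1/2$ for white noise in $d=1$, and $\beta=1-b/2$ for the Riesz kernel $|x|^{-b}$ with $0<b<2\wedge d$.

We call points $x_1,\dots,x_n\in\R^d$ \emph{nondegenerate} if, for all small $\delta$ and all $\lambda\in\R^n$,
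\begin{equation}\label{eq:nd}
\int_0^\delta\Big|\sum_{i=1}^n\lambda_iG_s(x_i-\cdot)\Big|_\ch^2\,ds\ge c\,Q(\delta)|\lambda|^2 .
\end{equation}
A single point is always nondegenerate. Distinct points are nondegenerate if $\mu(\R^d)=\infty$ and $\Lambda$ is a locally bounded function away from the origin, as for white noise and Riesz kernels. Indeed, the off-diagonal terms $\int_0^\delta\Lambda*G_{2s}(x_i-x_j)\,ds$ are then $O(\delta)=o(Q(\delta))$.

\begin{theorem}\label{thm:reg}
Let Assumptions \ref{as:noise} and \ref{as:coef} hold, let $t>0$, and let $x_1,\dots,x_n$ be nondegenerate. Let $V\subset\{\sigma\ne0\}$ be open, and suppose that $\sigma\in\hol^\alpha(V)$ and $f\in\hol^\nu(V)$, with $\alpha\ge1$ and $\nu\ge0$. Then the restriction to $V^n$ of the law of $F=(u(t,x_1),\dots,u(t,x_n))$ has a density, which belongs to $\hol^\gamma(V^n)$ for every
\[
0<\gamma<\gamma_*:=\min\{\alpha,\ \nu-1+2/\beta\}.
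\]
In particular:
\begin{enumerate}[label=\emph{(\roman*)}]
\item with no further hypothesis on the coefficients, there is a density on $\{\sigma\neq0\}^n$, and it is of class $\hol^\gamma$ for all $\gamma<1$;
\item if $f$ and $\sigma$ are $C^\infty$ on $V$, then the density is $C^\infty$ on $V^n$.
\end{enumerate}
\end{theorem}

For instance, with additive space-time white noise, every continuous half-Lipschitz drift gives a density in $\hol^\gamma(\R^n)$ for all $\gamma<3$.

\subsection{Strategy}

We test the law of $F$ against oscillating functions supported in the cube $\square(a,r)=a+[-r,r]^n$. There are three steps.

\begin{enumerate}[wide,labelindent=0pt,label=(\roman*),itemsep=.03in]
\item In Section~\ref{sec:crit} we show that it suffices to bound the result by $Cr^\gamma(\Pro(F\in\square(a,2r))+r^n)$. No prior estimate of this probability is needed.
\item In Section~\ref{sec:chaos} we choose a final time interval on which the noise has size $\e$, slightly larger than $r$. We build a variable $\tilde F$, conditionally in a finite chaos, which is within about $\e^{1+\gamma_*}$ of $F$ as soon as either is close to $a$.
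\item In Section~\ref{sec:proof} we use Lemma~\ref{lem:ibp} to see that the contribution of $\tilde F$ is negligible.
\end{enumerate}

\subsection{A criterion for H\"older densities}\label{sec:crit}

The first step is deterministic.

\begin{proposition}\label{prop:crit}
Let $\pi$ be a probability measure on $\R^n$, let $O\subset\R^n$ be open, let $\gamma>0$ be a noninteger, and let $m\ge1$ be an integer. Suppose that for every compact $K\subset O$, every $i\le n$ and every $\psi\in C_c^\infty((-1,1)^n)$, there is $C$ such that
\begin{equation}\label{eq:crit}
\Big|\int(\partial_i^m\psi)\Big(\frac{b-a}r\Big)\pi(db)\Big|\le Cr^\gamma\big(\pi(\square(a,2r))+r^n\big),\qquad a\in K,\ 0<r\le1 .
\end{equation}
Then the restriction of $\pi$ to $O$ has a density in $\hol^\gamma(O)$.
\end{proposition}

\begin{proof}
Choose $\phi\in C_c^\infty((-1,1))$ with integral $1$ and vanishing moments of orders $1,\dots,m+n-1$. The moments of $2\phi(2\,\cdot)-\phi$ of order less than $m+n$ all vanish, so this function is the derivative of order $m+n$ of an element of $C_c^\infty((-1,1))$. Let $\Phi=\phi^{\otimes n}$. Changing one factor at a time, we get
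\[
2^n\Phi(2\,\cdot)-\Phi=\sum_{i=1}^n\partial_i^{m+n}\psi_i,\qquad\psi_i\in C_c^\infty((-1,1)^n).
\]
For $j\ge0$, define the smooth functions
\[
\pi_j(a)=2^{jn}\!\int\Phi(2^j(b-a))\,\pi(db),\qquad
d_{j,i}(a)=2^{jn}\!\int(\partial_i^m\psi_i)(2^j(b-a))\,\pi(db).
\]
Then $\pi_j\to\pi$ as distributions, and
\begin{equation}\label{eq:tele}
\pi_{j+1}-\pi_j=\sum_{i=1}^n(-2^{-j}\partial_i)^nd_{j,i}.
\end{equation}

All bounds below are locally uniform in $O$. For $s\in[0,n]$, let $(\mathrm P_s)$ be the property that $\pi(\square(a,r))\le Cr^{n-s}$ for $r\le2$. Property $(\mathrm P_n)$ is trivial. If $(\mathrm P_s)$ holds, then \eqref{eq:crit}, applied to the derivatives of $\psi_i$, gives for every multi-index $\mathbf k$
\begin{equation}\label{eq:dj}
|\partial^{\mathbf k}d_{j,i}|\le C2^{j(|\mathbf k|+s-\gamma)}.
\end{equation}

We claim that $(\mathrm P_s)$ implies $(\mathrm P_{s'})$ with $s'=(s-\gamma/2)_+$. First, \eqref{eq:tele} and \eqref{eq:dj} give $|\pi_J|\le C2^{Js'}$. Now take $\chi\in C_c^\infty(\R^n)$ with $\chi\ge\one_{[-1,1]^n}$, and put $\chi_r=\chi((\cdot-a)/r)$ for small $r=2^{-J}$. Integrating by parts $n$ times in \eqref{eq:tele}, we obtain
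\begin{align*}
\pi(\square(a,r))&\le\int\chi_r\,\pi_J+\sum_{j\ge J}\int\chi_r\,(\pi_{j+1}-\pi_j)\\
&\le Cr^n\Big(2^{Js'}+\sum_{j\ge J}2^{(J-j)n}2^{j(s-\gamma)}\Big)\le Cr^{n-s'},
\end{align*}
where the series converges because $s-\gamma<n$. This proves the claim.

After finitely many steps we reach $(\mathrm P_0)$. Then $|\partial^{\mathbf k}(\pi_{j+1}-\pi_j)|\le C2^{j(|\mathbf k|-\gamma)}$, so $\pi_j$ converges in $C^{\lfloor\gamma\rfloor}_{\rm loc}(O)$ to a density of $\pi$ on $O$. With $\gamma'=\gamma-\lfloor\gamma\rfloor$, the increments of its derivatives of order $\lfloor\gamma\rfloor$ between nearby points $a,b$ are at most $C\sum_j2^{-j\gamma'}\min\{1,2^j|a-b|\}\le C|a-b|^{\gamma'}$.
\end{proof}

\subsection{Local approximation in a finite chaos}\label{sec:chaos}

We work under the hypotheses of Theorem~\ref{thm:reg}. Fix a compact set $K\subset V$ and $\theta\in(0,1/4)$. For small $\e>0$, define $\delta$, $t_0$ and $g_x\in\ch_T$ by
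\[
Q(\delta)=\e^2,\qquad t_0=t-\delta,\qquad g_x(s,y)=G_{t-s}(x-y)\one_{(t_0,t)}(s).
\]
By \eqref{eq:Q} and \eqref{eq:beta},
\begin{equation}\label{eq:delta}
c\e^{2/\eta}\le\delta\le C\e^{2/\beta}\le C\e^2 .
\end{equation}
A family of events indexed by $\e$ and $a\in K$ has \emph{overwhelming probability} if the complements have probability $O(\e^N)$ for every $N$, uniformly in $a$. No constant below depends on $\e$ or on $a\in K$.

\begin{proposition}\label{prop:chaos}
Let $x\in\R^d$. There is an integer $M$ such that, for small $\e$ and all $a\in K$, one can find a random variable
\[
\tilde F=Y+\sigma(a)W(g_x)+R
\]
with the following properties.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item $Y$ is $\cf_{t_0}$-measurable. Conditionally on $\cf_{t_0}$, the variable $R$ belongs to the space $\cp_M$ of the noise on $(t_0,t]$, and $\E[R^2|\cf_{t_0}]^{1/2}\le C\e^{2-\theta}$.
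\item With overwhelming probability,
\[
\min\{|u(t,x)-a|,\,|\tilde F-a|\}\le\e\quad\Longrightarrow\quad|u(t,x)-\tilde F|\le\e^{(1-2\theta)(1+\gamma_*)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Let $\sigma_a$ and $f_a$ be the Taylor polynomials of $\sigma$ and $f$ at $a$, of degrees $\lceil\alpha\rceil-1$ and $\lceil\nu\rceil-1$, with $f_a=0$ if $\nu=0$. Their coefficients are bounded for $a\in K$, and
\begin{equation}\label{eq:taylor}
|\sigma(b)-\sigma_a(b)|\le C|b-a|^\alpha,\qquad|f(b)-f_a(b)|\le C|b-a|^\nu\qquad\text{if }|b-a|\le c,
\end{equation}
where $|b-a|^0=1$. Put $\varrho=\e^{1-\theta}$, and let $\bar u(y)$ be the point of $[a-\varrho,a+\varrho]$ nearest to $u(t_0,y)$. Write $\ci_0$ and $\cj_0$ for the convolutions $\ci$ and $\cj$ with time integrals starting at $t_0$. On $[t_0,t]\times\R^d$, define
\[
w_0(s,\cdot)=G_{s-t_0}*\bar u,\qquad w_{j+1}=w_0+\cj_0^{f_a(w_j)}+\ci_0^{\sigma_a(w_j)} .
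\]
With $J=\lceil\gamma_*\rceil$, we set $\tilde F=w_{J+1}(t,x)$ and $Y=w_0(t,x)$, so that
\[
R=\cj_0^{f_a(w_J)}(t,x)+\ci_0^{\sigma_a(w_J)-\sigma_a(a)}(t,x).
\]

The noise after $t_0$ is independent of $\cf_{t_0}$. After conditioning, we may therefore treat $\bar u$ as a deterministic function with $|\bar u-a|\le\varrho$. By induction, $w_j(s,y)$ then lies in $\cp_{M_j}$, where $M_j$ depends only on $j,\alpha,\nu$. Using \eqref{eq:bdg}, the same induction shows that all conditional moments of $w_j(s,y)$ are bounded, and that
\begin{equation}\label{eq:wj}
\E\big[|w_j(s,y)-w_0(s,y)|^p\,\big|\,\cf_{t_0}\big]^{1/p}\le C_{j,p}(\delta+\e)\le C_{j,p}\,\e .
\end{equation}
Since $|w_0-a|\le\varrho$, the conditional $L^2$ norm of $\sigma_a(w_J)-\sigma_a(a)$ is at most $C\varrho$. That of $R$ is thus at most $C(\delta+\e\varrho)$, which proves (i).

\smallskip
\emph{Step 2: localization.} Let $\ell=\delta\e^{-\theta}$ and $B_j=B(x,2^{-j}\sqrt\ell)$. By \eqref{eq:Q} and \eqref{eq:delta}, we have $Q(\ell)\le\e^{2-\theta}$ and $c\e^{2/\eta}\le\ell\le1$. Proposition~\ref{prop:mod}, with exponent $\theta\eta/8$, gives $\|\omega_x(\ell)\|_p\le C\e^{1-3\theta/4}$ for all $p$. Hence the event
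\[
\Omega_1=\big\{|u(s,y)-u(t_0,x)|\le\varrho/8\ \text{ for all }(s,y)\in[t_0,t]\times B_0\big\}
\]
has overwhelming probability. We distinguish two cases according to the event
\[
A=\big\{|u(t_0,y)-a|\le\varrho\ \text{ for all }y\in B_0\big\}\in\cf_{t_0}.
\]

\smallskip
\emph{Step 3: outside $A$, both variables are far from $a$.} On $\Omega_1\setminus A$, suppose for instance that $u(t_0,y)>a+\varrho$ for some $y\in B_0$. Then $u\ge a+3\varrho/4$ on $[t_0,t]\times B_0$. It follows that $\bar u\ge a+3\varrho/4$ on $B_0$, while $\bar u\ge a-\varrho$ everywhere. The mass of $G_\delta(x-\cdot)$ outside $B_0$ tends to zero with $\e$, so $Y\ge a+\varrho/2$ for small $\e$. By \eqref{eq:wj}, $|\tilde F-Y|\le\varrho/4$ with overwhelming probability. In that case $u(t,x)$ and $\tilde F$ are both at least $a+\varrho/4>a+\e$, and the implication in (ii) is vacuous. The other sign is symmetric.

\smallskip
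\emph{Step 4: on $A$, the variables are close.} Define
\[
E_j(p)=\sup\big\{\|\one_A(u-w_j)(s,y)\|_p:\ s\in[t_0,t],\ y\in B_j\big\}.
\]
Clearly $E_0(p)\le C$. We claim that for all $j$ and $p$,
\begin{equation}\label{eq:rec}
E_{j+1}(p)\le C_{j,p}\big(\e E_j(2p)+\varrho^{1+\gamma_*}\big).
\end{equation}
Fix $s\in[t_0,t]$ and $y\in B_{j+1}$. All moments of $u$ and $w_{j+1}$ are bounded, so $\one_{\Omega_1^c}(u-w_{j+1})(s,y)$ is $O(\e^N)$ in $L^p$ for every $N$. It remains to work on $A\cap\Omega_1$. Restarting \eqref{eq:mild} at time $t_0$ gives
\begin{equation}\label{eq:diff}
(u-w_{j+1})(s,y)=G_{s-t_0}*(u(t_0,\cdot)-\bar u)(y)+\cj_0^{f(u)-f_a(w_j)}(s,y)+\ci_0^{\sigma(u)-\sigma_a(w_j)}(s,y).
\end{equation}
We split each of the three spatial integrals between $B_j$ and its complement.

If $y'\notin B_j$ and $0<r\le\delta$, then $|y-y'|^2\ge4^{-j-1}\ell\ge4^{-j-1}\e^{-\theta}r$. Since also $\ell\ge c\e^{2/\eta}$, the formula for $G$ gives, for every $N$,
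\[
G_r(y-y')\le C_{j,N}\,\e^N\min\big\{G_{2r}(y-y'),\ e^{-|y'-x|}\big\}.
\]
For the term containing $f(u)$, we use the second bound and \eqref{eq:S}. For all other terms we use the first bound, the moments of $u$ and $w_j$, and \eqref{eq:bdg}. Thus the complement of $B_j$ contributes $O(\e^N)$ in $L^p$.

Inside $B_j$, the first term of \eqref{eq:diff} vanishes on $A$. On $A\cap\Omega_1$ we have $|u-a|\le2\varrho$ in $[t_0,t]\times B_j$, so \eqref{eq:taylor} applies there. In addition, for $P=f_a$ or $P=\sigma_a$, the Cauchy--Schwarz inequality gives $\|\one_A(P(u)-P(w_j))\|_p\le CE_j(2p)$ at each point of this cylinder. At these points we therefore have
\begin{align*}
\|\one_{A\cap\Omega_1}(f(u)-f_a(w_j))\|_p&\le C(\varrho^\nu+E_j(2p)),\\
\|\one_A(\sigma(u)-\sigma_a(w_j))\|_p&\le C(\varrho^\alpha+E_j(2p)).
\end{align*}
In the second line, the contribution of $\Omega_1^c$ is negligible because $\sigma(u)$ and $\sigma_a(w_j)$ have bounded moments. We apply Minkowski's inequality to the Lebesgue integral. In the stochastic integral we drop $\one_{\Omega_1}$, move the $\cf_{t_0}$-measurable factor $\one_A$ inside, and apply \eqref{eq:bdg}. The contribution of $B_j$ is then at most
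\[
C\delta(\varrho^\nu+E_j(2p))+C\e(\varrho^\alpha+E_j(2p)).
\]
By \eqref{eq:delta} and $\e\le\varrho$, we have $\delta\varrho^\nu+\e\varrho^\alpha\le C\varrho^{1+\gamma_*}$. This proves \eqref{eq:rec}.

Iterating \eqref{eq:rec}, we get $E_{J+1}(p)\le C(\e^{J+1}+\varrho^{1+\gamma_*})\le C\e^{(1-\theta)(1+\gamma_*)}$ for all $p$. By Markov's inequality, $\one_A|u(t,x)-\tilde F|\le\e^{(1-2\theta)(1+\gamma_*)}$ with overwhelming probability. Together with Step~3, this proves (ii).
\end{proof}

\subsection{H\"older estimates for the density}\label{sec:proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
It suffices to treat a noninteger $\gamma<\gamma_*$. Choose $\theta\in(0,1/4)$, and then an integer $m$, such that
\[
(1-2\theta)(1+\gamma_*)\ge(1+\theta)(1+\gamma),\qquad\theta m\ge(1+\theta)(n+\gamma).
\]
We check \eqref{eq:crit} for the law of $F$ and $O=V^n$. It is enough to consider small $r$ and $a\in K^n$, where $K\subset V$ is compact. Define $\e$ by $r=\e^{1+\theta}$, and write $\varphi=\partial_i^m\psi$. Let $\tilde F=(\tilde F_1,\dots,\tilde F_n)$, where $\tilde F_j$ is given by Proposition~\ref{prop:chaos} for the pair $(x_j,a_j)$.

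We apply Lemma~\ref{lem:ibp}, conditionally on $\cf_{t_0}$, to $X=(\tilde F-a)/\e$ and $\tau=\e^\theta$. The Gram matrix of the vectors $\e^{-1}\sigma(a_j)g_{x_j}$ is bounded below, by \eqref{eq:nd} and because $\min_K|\sigma|>0$. The remainders have conditional $L^2$ norm at most $C\e^{1-\theta}\le\tau$. Hence
\begin{equation}\label{eq:tilde}
\Big|\E\,\varphi\Big(\frac{\tilde F-a}r\Big)\Big|\le C\e^{\theta m}\le Cr^{n+\gamma}.
\end{equation}

The difference $\varphi((F-a)/r)-\varphi((\tilde F-a)/r)$ vanishes unless $F$ or $\tilde F$ lies in $\square(a,r)$. In that case, outside an event of probability $O(r^{n+\gamma})$, Proposition~\ref{prop:chaos}(ii) gives $\max_j|F_j-\tilde F_j|\le r^{1+\gamma}$, and in particular $F\in\square(a,2r)$. As $\varphi$ is bounded and Lipschitz,
\[
\E\Big|\varphi\Big(\frac{F-a}r\Big)-\varphi\Big(\frac{\tilde F-a}r\Big)\Big|
\le Cr^\gamma\,\Pro(F\in\square(a,2r))+Cr^{n+\gamma}.
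\]
With \eqref{eq:tilde} this gives \eqref{eq:crit}, and Proposition~\ref{prop:crit} applies. Assertion (i) is the case $\alpha=\beta=1$, $\nu=0$. Assertion (ii) follows by taking $\alpha$ and $\nu$ arbitrarily large.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Let $\Lambda\equiv1$, so that $Q(\delta)=\delta$, and let $u_0$ be constant. By uniqueness, $u(t,x)=X_t$ does not depend on $x$, and $dX=f(X)\,dt+\sigma(X)\,dB$ for a Brownian motion $B$. This case shows the limits of Theorem~\ref{thm:reg}.

\begin{remark}
Suppose that $\sigma>0$. By the theory of one-dimensional diffusions \cite[Section 4.11]{IM}, the density of $X_t$ is
\[
a\longmapsto w_t(a)\,\sigma(a)^{-2}\exp\Big(\int_0^a\frac{2f}{\sigma^2}\Big),
\]
where $w>0$, and where $w$ and all its time derivatives are classical solutions of $\partial_tw=\frac12\sigma^2w''+fw'$. Using these equations repeatedly gives $w_t\in\hol^{2+\min\{\alpha,\nu\}}$. If $f=0$, a density in $\hol^\gamma$ with $\alpha<\gamma\le\alpha+2$ therefore forces $\sigma\in\hol^\gamma$. If $\sigma=1$, a density in $\hol^\gamma$ with $\nu+1<\gamma\le\nu+2$ forces $f\in\hol^{\gamma-1}$. So neither term in $\gamma_*$ can be increased when $\beta=1$.
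\end{remark}

\begin{remark}
Take $u_0=1$, $\sigma(a)=a$ and $f(a)=-\sqrt{a_+}$. With $N_t=e^{B_t-t/2}$, the solution is
\[
X_t=N_t\Big(1-\frac12\int_0^tN_s^{-1/2}ds\Big)_+^2 .
\]
For every $t>0$, its law has an atom at $0$ of mass strictly between $0$ and $1$. Thus the zeros of $\sigma$ have to be excluded.
\end{remark}

\section{Positivity of the density}\label{sec:pos}

In this section $n=1$. We fix $x\in\R^d$, write $F=u(t,x)$, and let $\dens$ be the continuous density of $F$ on $\{\sigma\ne0\}$.

\begin{theorem}\label{thm:pos}
Let Assumptions \ref{as:noise} and \ref{as:coef} hold, and let $V$ be a connected component of $\{\sigma\ne0\}$. If $\Pro(F\in V)>0$, then $\dens(a)>0$ for every $a\in V$.
\end{theorem}

\subsection{Strategy}

Let $\Sigma$ be the support of the law of $F$. We first show that $\dens$ has no zero in the interior of $\Sigma$. This adapts a classical argument for Malliavin differentiable variables \cite[Section 2.1]{Nu}. We then show that $\Sigma$ is invariant under the flow of $\sigma$. For this we concentrate a shift of the noise just before time $t$, as in \cite{BP,EN,CH}.

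Let $\ch^0_T$ be the dense subspace of $\ch_T$ formed by step functions of time with values in the Schwartz space. For $h\in\ch^0_T$, Proposition~\ref{prop:fix} applies to $k=\Lambda*h$, the convolution being in space. We set $F_h=u^k(t,x)$. For bounded measurable $\chi$,
\begin{equation}\label{eq:cm}
\E\,\chi(F_h)=\E[\chi(F)\,\mathcal E(h)],\qquad\mathcal E(h)=\exp\big(W(h)-\tfrac12|h|_{\ch_T}^2\big).
\end{equation}
Indeed, under $\mathcal E(-h)\,d\Pro$ the noise $W'=W+k\,ds\,dy$ has the law of $W$, and the stochastic convolution of $g$ against $W'$ is $\ci^g+\cj^{kg}$. So the Picard iterates for \eqref{eq:fix}, jointly with $W'$, have the law that the iterates for $k=0$ and $W$ have under $\Pro$. The iterates converge in probability under both measures, which gives \eqref{eq:cm}.

\subsection{Zeros of the density}

The H\"older exponent in Theorem~\ref{thm:reg}(i) is large enough to prevent mass from crossing a zero of $\dens$.

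\begin{lemma}\label{lem:zero}
If $\sigma(a)\ne0$ and $\dens(a)=0$, then $\Pro(F>a)\in\{0,1\}$. In particular, $a$ is not an interior point of $\Sigma$.
\end{lemma}

\begin{proof}
Since $\dens\in\hol^{4/5}$, we have $\Pro(|F-a|\le r)\le Cr^{9/5}$. Fix $h\in\ch_T^0$ and let $\lambda,\lambda'\in[0,1]$. By \eqref{eq:cm} and H\"older's inequality, $\Pro(|F_{\lambda h}-a|\le r)\le Cr^{3/2}$. By \eqref{eq:stab}, $\|F_{\lambda h}-F_{\lambda'h}\|_8\le C|\lambda-\lambda'|$. Hence
\[
\big|\Pro(F_{\lambda h}>a)-\Pro(F_{\lambda'h}>a)\big|\le Cr^{3/2}+Cr^{-8}|\lambda-\lambda'|^8 .
\]
For $r=|\lambda-\lambda'|^{3/4}$, the right side is at most $C|\lambda-\lambda'|^{9/8}$. So $\Pro(F_{\lambda h}>a)$ is constant in $\lambda$. By \eqref{eq:cm}, the variable $\one_{\{F>a\}}-\Pro(F>a)$ is then orthogonal to $\mathcal E(h)$ for all $h\in\ch_T^0$. These exponentials are total in $L^2(\Omega,\cf_T,\Pro)$, so $\one_{\{F>a\}}$ is almost surely constant.
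\end{proof}

\subsection{Support of the law}

Let $(\Psi_\lambda)_{\lambda\in\R}$ be the flow defined by $\partial_\lambda\Psi_\lambda(a)=\sigma(\Psi_\lambda(a))$ and $\Psi_0(a)=a$.

\begin{lemma}\label{lem:flow}
For every $\lambda\in\R$, we have $\Psi_\lambda(\Sigma)\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $b(y)=\lambda\,(\Lambda*G_1)(y-x)/(\Lambda*G_1)(0)$. This function is bounded and Lipschitz, and $b(x)=\lambda$. For small $\delta$, let $t_0=t-\delta$ and $k(s,y)=\delta^{-1}\one_{(t_0,t]}(s)\,b(y)$. Then $k=\Lambda*h$ for some $h\in\ch_T^0$, so $u^k(t,x)\in\Sigma$ almost surely, by \eqref{eq:cm}. We shall prove that
\begin{equation}\label{eq:limit}
u^k(t,x)\longrightarrow\Psi_\lambda(F)\quad\text{in }L^2(\Omega)\text{ as }\delta\to0 .
\end{equation}
This gives $\Psi_\lambda(F)\in\Sigma$ almost surely, and the lemma follows because $\Psi_\lambda$ is continuous and $\Sigma$ is closed.

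Below, $o(1)$ denotes a field which tends to zero in $L^2(\Omega)$, uniformly on $[t_0,t]\times\R^d$. By \eqref{eq:stab}, $u^k=u$ up to time $t_0$, and $[u^k]_{T,p}$ is bounded uniformly in $\delta$. Consider
\[
v=u^k-u-\ci^{\sigma(u^k)-\sigma(u)}-\cj^{k\sigma(u^k)} .
\]
It satisfies $Lv=f(u^k)-f(u)$, $v(t_0,\cdot)=0$ and $[v]_{T,4}\le C$. Let $\Theta$ be the supremum of $|v|+|Lv|$ over $[t_0,t]\times B(y,1)$. On this cylinder, compare $\pm v$ with $(s,y')\mapsto\Theta\,((1+d)(s-t_0)+|y'-y|^2)$. The maximum principle gives $|v(s,y)|\le(1+d)\delta\,\Theta$. Since $f$ is locally bounded, the variables $\Theta$ are tight uniformly in $\delta$ and $y$. With the fourth moment bound, this shows that $v=o(1)$.

We also have $\ci^{\sigma(u^k)-\sigma(u)}=o(1)$ by \eqref{eq:bdg}, and $u(s,y)-u(t_0,y)=o(1)$ by Proposition~\ref{prop:mod}. Therefore
\begin{equation}\label{eq:approx}
u^k(s,y)=u(t_0,y)+\frac1\delta\int_{t_0}^sG_{s-r}*\big(b\,\sigma(u^k(r,\cdot))\big)(y)\,dr+o(1).
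\end{equation}
Now let $X(s,y)=\Psi_{b(y)(s-t_0)/\delta}(u(t_0,y))$, so that
\[
X(s,y)=u(t_0,y)+\frac1\delta\int_{t_0}^sb(y)\,\sigma(X(r,y))\,dr .
\]
Since $b$ and $\sigma$ are Lipschitz, Proposition~\ref{prop:mod} shows that $y\mapsto b(y)\sigma(X(r,y))$ is bounded and uniformly continuous in $L^2(\Omega)$, uniformly in $r$ and $\delta$. Convolving it with $G_{s-r}$ changes it by $o(1)$. Thus $X$ also satisfies \eqref{eq:approx}. By Gronwall's lemma on an interval of length $\delta$ with rate $C/\delta$, we get $u^k-X=o(1)$. As $X(t,x)=\Psi_\lambda(u(t_0,x))$, this proves \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The interval $V$ is an orbit of the flow $\Psi$, and it meets $\Sigma$. Lemma~\ref{lem:flow} gives $V\subset\Sigma$. Every point of $V$ is then interior to $\Sigma$, and Lemma~\ref{lem:zero} shows that $\dens>0$ on $V$.
\end{proof}

We end with the case of a nonvanishing noise coefficient, which contains the setting of \cite{ST}.

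\begin{corollary}
Let Assumptions \ref{as:noise} and \ref{as:coef} hold, and suppose that $\sigma$ has no zero. For all $t>0$ and $x\in\R^d$, the variable $u(t,x)$ has a strictly positive density on $\R$, locally H\"older continuous of every order less than $1$. If $f$ and $\sigma$ are $C^\infty$, so is the density.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:reg} and \ref{thm:pos} with $n=1$ and $V=\R$.
\end{proof}

\end{document}
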